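# The Recognition of Unit Disk Graphs on Two Lines and in Narrow Strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit disk graphs whose centers lie on one line can be recognized in linear time, whereas recognition in the whole plane is ∃ℝ-complete. To study the transition between these extremes, Breu introduced in 1996 the *two-level graphs*, whose centers lie on two parallel lines, and the *strip graphs*, whose centers lie in a strip of given width. We determine the complexity of recognizing both classes. Our main result is that recognizing two-level graphs is NP-complete. This holds even for trapezoid graphs, and even if the distance between the lines is fixed to any rational number in $(0,1/3]$. Hardness on parallel lines was previously known only when the number of lines is part of the input. The reduction encodes a truth assignment in vertices that can move from one line to the other without changing their neighborhoods, and detects a wrong assignment by a cycle of distance constraints. We also show that a known hardness construction for the plane fits into an arbitrarily narrow strip. Hence recognizing strip graphs is ∃ℝ-complete for every positive rational width, and so is recognizing thin strip graphs.

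## 1. Introduction

### 1.1. Unit disk graphs and related graph classes

A graph $G=(V,E)$ is a *unit disk graph* if there is a map $p:V\to\mathbb R^2$ such that two distinct vertices $u,v$ are adjacent exactly when $\|p(u)-p(v)\|\le 1$. The map $p$ is called a *representation* of $G$. If all points of some representation lie on two parallel lines, then $G$ is a *two-level graph*. If they lie in a strip of width $c$, then $G$ is a *$c$-strip graph*. A *thin strip graph* is a graph that is a $c$-strip graph for every $c>0$.

Unit disk graphs are the standard model for networks of transmitters of equal range, and many classical optimization problems are NP-hard on them [7]. When all points are collinear we obtain the unit interval graphs, on which many of these problems are easy. Two-level graphs and strip graphs were introduced by Breu [4] as classes in which the second dimension appears gradually. He proved that $c$-strip graphs are co-comparability graphs for $c\le\sqrt3/2$. Thin strip graphs were introduced by Hayashi, Kawamura, Otachi, Shinohara and Yamazaki [9], who showed that they differ from the $c$-strip graphs for every constant $c$. Such restrictions also help algorithmically, for instance for broadcasting in narrow strips [3] and for first-order model checking on a bounded number of parallel lines [10]. These algorithms take a representation as part of their input.

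The recognition problem is well understood at both ends of this range. Unit interval graphs are recognizable in linear time [8]. Recognizing unit disk graphs is NP-hard [5], and in fact ∃ℝ-complete [11, 13], that is, equivalent to deciding the existential theory of the reals. Much less is known in between. Çağırıcı [6] proved that it is NP-hard to decide whether a graph can be represented on a given set of parallel lines, where the number of lines is part of the input. For two *perpendicular* lines, a polynomial algorithm is given in [1]. To the best of our knowledge, the complexity of recognizing two-level graphs, $c$-strip graphs and thin strip graphs has been open since these classes were introduced.

### 1.2. Our contribution

Our main result is that recognizing two-level graphs is NP-complete. From a formula $\phi$ we construct a trapezoid graph $G_\phi$ with the following properties.

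- If $\phi$ is satisfiable, then $G_\phi$ has a representation on two lines at distance $d$, for *every* $0<d\le1/3$.
- If $\phi$ is not satisfiable, then $G_\phi$ has no representation on two parallel lines at any distance.

Thus the problem becomes hard as soon as a second parallel line is allowed, however close it is to the first. It also follows that the problem of [6] is NP-hard for every fixed number $k\ge2$ of lines.

As in Breu's work [4], we view a representation as a solution of a system of difference constraints, once the line of each vertex and the left-to-right order are known. In $G_\phi$, a *frame* determines the line of every vertex except for certain *switches*. Each switch tightens the constraints of a clause if it lies on one line, and those of a variable if it lies on the other. The switches must be placed so that no contradictory cycle of constraints arises. Reductions in which binary choices have to avoid a directed cycle appear in Papadimitriou's work on polygraphs [15], and were used by Mertzios, Sau and Zaks [14] for another subclass of trapezoid graphs. The difficulty here is that two fixed lines leave only bounded room. We therefore let the constraints of all clauses and variables share a constant number of *lanes*, and separate them by small perturbations.

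Our second result is that recognizing $c$-strip graphs is ∃ℝ-complete for every rational $c>0$, and that the same holds for thin strip graphs. This proof is short. The graph and one direction of the reduction are due to McDiarmid and Müller [13]. We add the observation that their graph, whenever it is a unit disk graph, fits into every strip.

**Organization of the paper.** Section 2 collects properties of representations on two lines and of layered graphs. Section 3 contains the reduction for two-level graphs, and Section 4 treats strip graphs. Section 5 lists the questions that remain open.

## 2. Two-level representations and layered graphs

**Notation.** All graphs are finite, simple and undirected. In a *two-level representation*, the points lie on two horizontal lines $L_0$ and $L_1$ at distance $d$. We write $x(v)$ for the abscissa of $v$, and $\lambda(v)\in\{0,1\}$ for the index of its line. A *cross edge* is an edge with one end on each line. If there is a cross edge, then $d\le1$, and we put
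$$\tau=\sqrt{1-d^2},\qquad \delta=1-\tau .$$
Let $[A]$ be $1$ if the statement $A$ holds, and $0$ otherwise. Then
$$uv\in E\iff |x(u)-x(v)|\le 1-\delta\,[\lambda(u)\ne\lambda(v)]. \tag{1}$$
If an induced path on three vertices lies on one line, then its middle vertex lies between its ends. Consequently, the abscissae are monotone along every induced path that lies on one line.

### 2.1. Structural properties of two-level representations

**Lemma 2.1.** *In a two-level representation, every induced $4$-cycle has two consecutive vertices on one line and its other two vertices on the other line.*

*Proof.* Suppose that three vertices of the cycle lie on one line. They induce a path whose middle vertex lies between its ends. The fourth vertex is adjacent to both ends, and hence to the middle vertex, since disks are convex. This is a contradiction, so each line contains two vertices.

Suppose that the two vertices on each line are non-adjacent. Then we may call them $a,b$ and $a',b'$, with $x(b)-x(a)>1$ and $x(b')-x(a')>1$. It follows that $(x(b)-x(a'))+(x(b')-x(a))>2$. This is impossible, because $a'b$ and $ab'$ are edges. ∎

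We use Lemma 2.1 mainly in the following form: if $uvv'u'$ is an induced cycle and $uu'$ is a cross edge, then $\lambda(v)=\lambda(u)$ and $\lambda(v')=\lambda(u')$. The next lemma supplies a first cross edge.

**Lemma 2.2.** *Suppose that six vertices induce exactly the two paths $u_0u_1u_2$ and $v_0v_1v_2$ together with the edges $u_0v_0$, $u_1v_1$, $u_2v_2$. Then $u_1v_1$ is a cross edge in every two-level representation.*

*Proof.* Assume that $u_1$ and $v_1$ lie on the same line, say with $x(u_1)<x(v_1)$. By Lemma 2.1, both $u_0$ and $u_2$ lie on the other line. They are adjacent to $u_1$ but not to $v_1$, so their abscissae belong to $[x(u_1)-\tau,\;x(v_1)-\tau)$. This interval has length at most $1$. Thus $u_0$ and $u_2$ are adjacent, a contradiction. ∎

### 2.2. Layered graphs

**Definition 2.3.** A *layered graph* is a graph with a partition of its vertices into cliques $V_0,V_1,\dots$, called *layers*, such that there is no edge between $V_t$ and $V_{t'}$ when $|t-t'|\ge2$.

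Recall that a *trapezoid graph* is the intersection graph of trapezoids, each spanned by one interval on each of two parallel lines. These graphs can be recognized in polynomial time [12].

**Lemma 2.4.** *Let $G$ be a layered graph. Suppose that every layer $V_t$ can be split into two parts $V_t^0,V_t^1$ such that the vertices of each part have nested neighborhoods in $V_{t+1}$. Then $G$ is a trapezoid graph.*

*Proof.* Fix $q\in\{0,1\}$. Since the neighborhoods are nested, we can choose numbers $R_q(u)$ for $u\in V_t$ and $L_q(v)$ for $v\in V_{t+1}$, all in $(t,t+1)$, such that
$$L_q(v)\le R_q(u)\iff u\in V_t^q\text{ and }uv\in E .$$
For the first layer choose $L_q(v)\in(-1,0)$ arbitrarily. Assign to every vertex $v$ the interval $[L_q(v),R_q(v)]$ on the $q$-th line.

All intervals of $V_t$ contain $t$, so the trapezoids of one layer meet. Trapezoids of non-consecutive layers are disjoint. For $u\in V_t$ and $v\in V_{t+1}$, the trapezoids meet exactly when $L_q(v)\le R_q(u)$ for some $q$, that is, when $uv\in E$. ∎

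**Lemma 2.5.** *Let $G$ be a layered graph with real numbers $y(v),s(v)$ assigned to its vertices. For $u\in V_t$ and $v\in V_{t+1}$ put*
$$Q(u,v)=s(u)-s(v)-(y(u)-y(v))^2 .$$
*If $Q(u,v)>0$ for all such edges and $Q(u,v)<0$ for all such non-edges, then $G$ is a thin strip graph.*

*Proof.* Place $v\in V_t$ at the point $(t+\varepsilon^2s(v)/2,\ \varepsilon y(v))$. As $\varepsilon\to0$, the distances within a layer tend to $0$, and those between non-consecutive layers tend to limits of at least $2$. For $u\in V_t$ and $v\in V_{t+1}$, the squared distance is $1-\varepsilon^2Q(u,v)+O(\varepsilon^4)$. Hence every sufficiently small $\varepsilon>0$ gives a representation of $G$, and it lies in a strip of width $O(\varepsilon)$. ∎

## 3. The recognition of two-level graphs

We first restate satisfiability in a form that suits our construction. We then define the graph $G_\phi$ and prove the two directions of the reduction.

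### 3.1. The groups and items of a formula

A CNF formula is *typed* if every literal has a *type* in $\{1,2,3\}$, such that the two literals of each variable have different types, and the literals of each clause have pairwise different types.

**Lemma 3.1.** *Satisfiability of typed formulas is NP-complete.*

*Proof.* Start from a 3-CNF formula. For every variable $X$, give $X$ type $1$ and $\neg X$ type $2$. Replace each clause $(\ell_1\vee\ell_2\vee\ell_3)$ by
$$(Y_1\vee Y_2\vee Y_3)\wedge(\neg Y_1\vee\ell_1)\wedge(\neg Y_2\vee\ell_2)\wedge(\neg Y_3\vee\ell_3),$$
where $Y_1,Y_2,Y_3$ are new variables. Give $Y_j$ type $j$, and give $\neg Y_j$ a type different from $j$ and from the type of $\ell_j$. The new formula is typed, and it is satisfiable exactly when the original one is. ∎

Let $\phi$ be a typed formula. Its clauses and its variables are called *groups*, and we number them $\Gamma_1,\Gamma_2,\dots$ arbitrarily. The *color* $\operatorname{col}(\Gamma)$ of a group is $0$ for a clause and $1$ for a variable. The groups contain *items* of two kinds.

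1. Every occurrence of a literal in a clause is a *free item*, whose type is that of the literal. It belongs to two groups: the clause, and the variable of the literal.
2. Every clause has one *fixed item* of each type that is missing among its literals. Every variable $X$ has one fixed item, whose type differs from those of $X$ and $\neg X$. A fixed item belongs to one group only.

A *setting* $\pi$ assigns $0$ or $1$ to every free item. An item $i$ of $\Gamma$ is *active in* $\Gamma$ if it is fixed, or if $\pi(i)=\operatorname{col}(\Gamma)$. A group is *violated* if it has an active item of each of the three types.

**Lemma 3.2.** *The formula $\phi$ is satisfiable if and only if some setting violates no group.*

*Proof.* A clause is violated exactly when all its occurrences are set to $0$. A variable $X$ is violated exactly when an occurrence of $X$ and an occurrence of $\neg X$ are both set to $1$. So a setting violates no group if and only if it selects a literal from every clause and never selects two complementary literals. ∎

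### 3.2. The graph $G_\phi$

Number the items $1,\dots,N$ in non-decreasing order of type, and put
$$M=4N+4,\qquad T=M+12,\qquad \kappa_1=12,\quad\kappa_2=8,\quad\kappa_3=4 .$$
The graph $G_\phi$ is layered, with layers $V_0,\dots,V_{T+1}$. Every vertex $v$ has a *position* $(t(v),k(v))$, where $t(v)$ is its layer and $k(v)$ is its *lane*. It also has a *color* $\operatorname{col}(v)\in\{0,1\}$. The intended place of $v$ is on the line $L_{\operatorname{col}(v)}$, close to the abscissa $t(v)+\delta k(v)$.

**The vertices of a group.** Every group $\Gamma$ has the following vertices. We omit $\Gamma$ from their names.

| Vertices | Range | Positions |
|---|---|---|
| $r_t$ | $1\le t\le M$ | $(t,14)$ |
| $r_t$ | $M<t\le T$ | $(t,\,14-(t-M))$ |
| $w^1_t,\ w^2_t$ | $1\le t\le M$ | $(t,10),\ (t,6)$ |
| $w^3_t$ | $1\le t<T$ | $(t,2)$ |
| $a_i,\ z_i,\ b_i$ | $i$ an item of $\Gamma$, of type $j$ | $(4i+1,\kappa_j+1),\ (4i+2,\kappa_j),\ (4i+3,\kappa_j-1)$ |

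The $r_t$ are the *return vertices* of $\Gamma$. We also write $w^0_t=r_t$ for $t\le M$, and $w^3_T=r_T$. The sequences $w^1,w^2,w^3$ are the *wires* of $\Gamma$. The *item path* of an item $i$ of type $j$ is
$$w^{j-1}_{4i},\ a_i,\ z_i,\ b_i,\ w^j_{4i+4}.$$
Along an item path, every step advances by one layer and descends by one lane. A vertex of $\Gamma$ in lane $k$ has color $(\operatorname{col}(\Gamma)+k)\bmod2$.

Different groups have different vertices, with one exception: if $i$ is a free item, then its two groups share the vertex $z_i$. This vertex is called a *switch*. A switch has two *readings*: as a vertex of color $0$ that belongs to its clause, or as a vertex of color $1$ that belongs to its variable.

**The frame.** Consider the positions $(t,k)$ with $0\le t\le T+1$ and $k\in\{\frac12,\frac32,\dots,\frac{29}2\}$. For every switch, say at position $(t,k)$, omit the two positions
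$$(t-1,\,k+\tfrac12)\quad\text{and}\quad(t+1,\,k-\tfrac12).$$
The remaining positions are the *frame positions*. Each frame position $P$ holds two *frame vertices* $f^0(P)$ and $f^1(P)$, of colors $0$ and $1$. Note that at most one position is omitted in each layer. None is omitted in lane $\frac12$, or in the layers $T$ and $T+1$.

**The edges.** It remains to define the edges between consecutive layers. Choose a reading for every switch. For $u\in V_t$ and $v\in V_{t+1}$ put
$$m(u,v)=k(u)-k(v)-[\operatorname{col}(u)\ne\operatorname{col}(v)].$$
The vertices $u$ and $v$ are adjacent if $m(u,v)>0$, and non-adjacent if $m(u,v)<0$. If $m(u,v)=0$, we call the pair *tight*. The lanes of a tight pair differ by an integer, so either both vertices or neither belong to the frame. Tight pairs are treated as follows.

- **(E1)** Two frame vertices are adjacent if and only if they are in the same lane.
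- **(E2)** If $u$ belongs to $\Gamma_\gamma$ and $v$ to $\Gamma_{\gamma'}$, where $\gamma\ne\gamma'$, then they are adjacent if and only if $\gamma>\gamma'$.
- **(E3)** Two vertices of the same group are adjacent unless both are return vertices.

This completes the construction, which takes polynomial time.

**Lemma 3.3.** *The graph $G_\phi$ does not depend on the readings of the switches.*

*Proof.* Let $z_i$ be a switch at position $(t,k)$. The layers $t-1$ and $t+1$ contain no switch. In both readings, a vertex $u\in V_{t-1}$ is adjacent to $z_i$ if $k(u)>k+1$, and non-adjacent to $z_i$ if $k(u)<k$.

Since the position $(t-1,k+\frac12)$ is omitted, the only vertices of $V_{t-1}$ with $k\le k(u)\le k+1$ are the vertices $a_i$ of the two groups of $i$. Fix a reading of $z_i$. The vertex $a_i$ of the same group forms a tight pair with $z_i$, and is adjacent to it by (E3). The other vertex $a_i$ has the same color as $z_i$, so $m=1$ and it is adjacent as well. The argument for $V_{t+1}$ and the two vertices $b_i$ is symmetric. ∎

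Two vertices of one group, at positions $(t,k)$ and $(t+1,k')$, form a tight pair exactly when $k'\in\{k,k-1\}$. Inspecting the table, and using (E3) and Lemma 3.3, we obtain the following.

**Observation 3.4.** *Every tight pair within a group consists of consecutive return vertices, consecutive vertices of a wire, or consecutive vertices of an item path. Consecutive return vertices are non-adjacent, while all wires and item paths are paths of $G_\phi$.*

**Lemma 3.5.** *The graph $G_\phi$ is a trapezoid graph.*

*Proof.* Fix the readings and split every layer by color. We verify the condition of Lemma 2.4. Let $u,u'\in V_t$ be distinct vertices of the same color.

Suppose that $k(u)>k(u')$. Every neighbor $v\in V_{t+1}$ of $u'$ satisfies $m(u,v)>m(u',v)\ge0$, so it is a neighbor of $u$.

Suppose that $k(u)=k(u')$. Then $u$ and $u'$ belong to different groups $\Gamma_\gamma$ and $\Gamma_{\gamma'}$, say with $\gamma>\gamma'$, and $m(u,v)=m(u',v)$ for all $v\in V_{t+1}$. If this value is $0$ and $v$ is adjacent to $u'$, then the group of $v$ has index at most $\gamma'$. So $v$ is adjacent to $u$ by (E2). ∎

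### 3.3. From a satisfying assignment to a representation

**Lemma 3.6.** *If $\phi$ is satisfiable, then $G_\phi$ has a representation on two lines at distance $d$, for every $0<d\le1/3$.*

*Proof.* By Lemma 3.2, there is a setting $\pi$ that violates no group. Give every switch $z_i$ the reading of color $\pi(i)$. Thus $z_i$ is read in the group in which $i$ is active.

We first define a *height* $h(v)$ for every vertex, such that
$$uv\in E\iff h(u)\ge h(v)\qquad\text{for all tight pairs } u\in V_t,\ v\in V_{t+1}. \tag{2}$$
For a frame vertex put $h(v)=-k(v)$. This agrees with (E1). For a vertex of $\Gamma_\gamma$ put $h(v)=(T+1)\gamma+\rho(v)$, where $\rho(v)\in[0,T]$ is defined next. Any such choice agrees with (E2).

Choose a type $j$ of which $\Gamma_\gamma$ has no active item. With our readings, $\Gamma_\gamma$ has no non-return vertex in lane $\kappa_j$. Define
$$\rho(r_t)=t,\qquad\text{and for the other vertices}\quad
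\rho(v)=\begin{cases}0&\text{if }k(v)>\kappa_j,\\ T&\text{if }k(v)<\kappa_j.\end{cases}$$
Consider a tight pair $u,v$ of $\Gamma_\gamma$. By Observation 3.4, there are four cases.

- Both are return vertices. Then $\rho(u)<\rho(v)$.
- Only $u$ is a return vertex. Then $v$ is a vertex $a_i$ in lane $13$, so $\rho(v)=0\le\rho(u)$.
- Only $v$ is a return vertex. Then $u=w^3_{T-1}$ and $v=r_T$, so $\rho(u)=\rho(v)=T$.
- Neither is a return vertex. Their lanes differ by at most one and avoid $\kappa_j$, so $\rho(u)=\rho(v)$.

Each case agrees with (E3). This proves (2).

Now choose $\varepsilon>0$ such that $\varepsilon|h(u)-h(v)|<\frac12$ for all vertices $u,v$, and put
$$\lambda(v)=\operatorname{col}(v),\qquad x(v)=t(v)+\delta\,\bigl(k(v)+\varepsilon h(v)\bigr).$$
Since $0<d\le1/3$, we have $0<\delta<1/17$. The values $k(v)+\varepsilon h(v)$ differ from each other by less than $15$. Hence abscissae in one layer differ by less than $15\delta<1-\delta$, and abscissae in non-consecutive layers differ by more than $2-15\delta>1$, as required.

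For $u\in V_t$ and $v\in V_{t+1}$ we have $x(v)>x(u)$, and the inequality in (1) is equivalent to
$$m(u,v)+\varepsilon\,(h(u)-h(v))\ge0 .$$
The number $m(u,v)$ is a multiple of $\frac12$. So this inequality holds if $m(u,v)>0$ and fails if $m(u,v)<0$. For tight pairs it is equivalent to $uv\in E$ by (2). ∎

### 3.4. From a representation to a satisfying assignment

In this subsection we fix a two-level representation of $G_\phi$, with an arbitrary distance between the lines. We write $g^0_t$ and $g^1_t$ for the frame vertices at position $(t,\frac12)$. The definition of the edges gives the following property.

> $(\ast)$ Let $u\in V_t$ and $v\in V_{t+1}$ be vertices that are not switches, at least one of them in the frame, with $0\le k(u)-k(v)\le1$. Then $u$ and $v$ are adjacent if and only if they have the same color.

**Lemma 3.7.** *After possibly exchanging the names of the two lines, $\lambda(v)=\operatorname{col}(v)$ for every vertex $v$ that is not a switch.*

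*Proof.* Call $v$ *correct* if $\lambda(v)=\operatorname{col}(v)$. By $(\ast)$, Lemma 2.2 applies to the paths $g^0_0g^0_1g^0_2$ and $g^1_0g^1_1g^1_2$. So $g^0_1g^1_1$ is a cross edge, and we name the lines such that its ends are correct.

Say that two frame positions $(t,k)$ and $(t+1,k')$ are *linked* if $k'\in\{k,k-1\}$. By $(\ast)$, the four vertices at two linked positions induce a $4$-cycle. By Lemma 2.1, if both vertices at one of these positions are correct, then so are both vertices at the other.

Every frame position in a layer $t\le T$ is linked to one in layer $t+1$, because each layer omits at most one position and lane $\frac12$ omits none. Moreover, the links connect all positions of the layers $T$ and $T+1$. Hence they connect all frame positions, and every frame vertex is correct.

Now let $v$ be a vertex of a group, at position $(t,k)$, that is not a switch. We claim that at least one of
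$$(t-1,\,k+\tfrac12)\quad\text{and}\quad(t+1,\,k-\tfrac12)$$
is a frame position. Switches lie in lanes divisible by $4$. So the first position can be omitted only if $k\equiv0$ or $3\pmod 4$, and the second only if $k\equiv0$ or $1\pmod4$. If both are omitted, then $k\equiv0\pmod 4$, and the omission of the first is caused by a switch at $(t,k)$. No other vertex has the position of a switch, so the claim follows.

Let $P$ be a frame position given by the claim. At least one of $(t,k-\frac12)$ and $(t,k+\frac12)$ is also a frame position. Let $u$ be the vertex at such a position whose color differs from that of $v$. By $(\ast)$, the vertices $u,v,f^0(P),f^1(P)$ induce a $4$-cycle, in which $v$ is adjacent to $f^{\operatorname{col}(v)}(P)$. Since $f^0(P)f^1(P)$ is a cross edge with correct ends, Lemma 2.1 shows that $v$ is correct. ∎

In particular there is a cross edge, so $d\le1$ and (1) applies.

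**Lemma 3.8.** *After possibly reflecting the representation in a vertical line, the return vertices of every group satisfy $x(r_t)<x(r_{t+1})$ for all $1\le t<T$.*

*Proof.* For $q\in\{0,1\}$, the vertices $g^q_0,\dots,g^q_{T+1}$ form an induced path on $L_q$. So their abscissae are monotone, and $|x(g^q_{t+2})-x(g^q_t)|>1$. Since $|x(g^0_t)-x(g^1_t)|\le1$ for $t=0$ and for $t=2$, the two paths run in the same direction. We may assume that both run from left to right.

Let $q$ be the color of $r_t$, and put $g=g^q_{t+2}$. Since $r_t$ is adjacent to $g^q_t$, we have $x(r_t)\le x(g^q_t)+1<x(g)$. The vertices $r_t$ and $g$ are non-adjacent and lie on the same line, so $x(r_t)<x(g)-1$.

On the other hand, $r_{t+1}$ is adjacent to $g$, because $m(r_{t+1},g)\ge2-\frac12-1>0$. Therefore $x(r_{t+1})\ge x(g)-1>x(r_t)$. ∎

**Lemma 3.9.** *If $G_\phi$ is a two-level graph, then $\phi$ is satisfiable.*

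*Proof.* Normalize the representation as in Lemmas 3.7 and 3.8, and define a setting by $\pi(i)=\lambda(z_i)$ for every free item $i$. By Lemma 3.2, it suffices to show that $\pi$ violates no group.

Suppose that a group $\Gamma$ has active items $i_1,i_2,i_3$ of types $1,2,3$. Then $i_1<i_2<i_3$. Starting at $r_{4i_1}$, follow

1. the item path of $i_1$, and then the wire $w^1$ up to layer $4i_2$;
2. the item path of $i_2$, and then the wire $w^2$ up to layer $4i_3$;
3. the item path of $i_3$, and then the wire $w^3$ up to its last vertex $r_T$.

This is a path of $G_\phi$ with $K=T-4i_1$ edges. Since the three items are active, their vertices $z_i$ lie on $L_{\operatorname{col}(\Gamma)}$. Together with Lemma 3.7, this shows that all twelve edges of the three item paths are cross edges. By (1),
$$x(r_T)-x(r_{4i_1})\le K-12\delta .$$

Now consider the return vertices $r_{4i_1},r_{4i_1+1},\dots,r_T$. They form $K$ consecutive pairs, each of which is a non-edge. By Lemma 3.8, each pair is ordered from left to right. By Lemma 3.7, exactly the last twelve pairs have their vertices on different lines. By (1),
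$$x(r_T)-x(r_{4i_1})>K-12\delta ,$$
a contradiction. ∎

We can now prove the main result.

**Theorem 3.10.** *The following problems are NP-complete, even if the input graph $G$ is a trapezoid graph:*

1. *deciding whether $G$ is a two-level graph;*
2. *for any fixed rational $d\in(0,1/3]$, deciding whether $G$ has a representation on two parallel lines at distance $d$.*

*Proof.* Hardness of both problems follows from Lemmas 3.1, 3.5, 3.6 and 3.9.

For membership in NP we may assume that $d\le1$, since otherwise $G$ has a representation on a single line. Guess the line of every vertex and the left-to-right order of the vertices. Then (1) becomes a system of strict and non-strict linear inequalities in the abscissae and $\delta$.

In the first problem, $\delta\in(0,1]$ is one more variable, and the system can be tested by linear programming. In the second problem, we have a system of difference constraints with constants in $\mathbb Z+\mathbb Z\tau$. It can be tested by a shortest path computation, and the comparisons can be made exactly because $\tau^2$ is rational. ∎

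The first statement remains true if the distance is required to be at most $\sqrt3/2$, since this only adds the inequality $\delta\le\frac12$.

**Corollary 3.11.** *For every fixed $k\ge2$, it is NP-hard to decide whether a graph has a representation on $k$ given parallel lines.*

*Proof.* Take two lines at distance $1/3$, and place each further line at distance more than $1$ from all the others. The graph $G_\phi$ is connected, so any representation of it on these lines uses at most two of them. Lemmas 3.6 and 3.9 complete the proof. ∎

## 4. The recognition of strip graphs

In this section we reduce from the following problem. We are given a set $S\subseteq\{-,+\}^n$ that contains the two constant vectors. The set is *realizable* if there are affine functions $F_1,\dots,F_n$ on $\mathbb R^2$ and points $q_\sigma$, for $\sigma\in S$, such that $F_i(q_\sigma)$ has sign $\sigma_i$ for all $i$ and $\sigma$. Deciding whether $S$ is realizable is ∃ℝ-complete [11, 13]; see also [16, Problem CG13].

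Following McDiarmid and Müller [13], let $H_S$ be the layered graph with layers
$$V_0=\{u_1,\dots,u_n\},\qquad V_1=\{p_\sigma:\sigma\in S\},\qquad V_2=\{v_1,\dots,v_n\},$$
in which $p_\sigma$ is adjacent to $u_i$ exactly when $\sigma_i=-$, and to $v_i$ exactly when $\sigma_i=+$.

**Lemma 4.1.** *If $H_S$ is a unit disk graph, then $S$ is realizable. If $S$ is realizable, then $H_S$ is a thin strip graph.*

*Proof.* The first statement is the bisector argument of [13]. Identify the vertices with their points in a representation. The function $F_i(q)=\|q-u_i\|^2-\|q-v_i\|^2$ is affine, and it has sign $\sigma_i$ at $p_\sigma$.

For the second statement, take a realization of $S$. Choose affine coordinates $(y,s)$ whose $s$-axis is directed from $q_{(-,\dots,-)}$ to $q_{(+,\dots,+)}$. Every $F_i$ increases in this direction. After multiplying by positive constants, we may therefore write $F_i=s-\alpha_iy-\beta_i$. Let $q_\sigma=(y_\sigma,s_\sigma)$. For $\eta>0$, assign pairs $(y,s)$ to the vertices by
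$$p_\sigma\mapsto(\eta y_\sigma,\ \eta s_\sigma),\qquad
u_i\mapsto\Bigl(\frac{\alpha_i}2,\ \eta\beta_i+\frac{\alpha_i^2}4\Bigr),\qquad
v_i\mapsto\Bigl(-\frac{\alpha_i}2,\ \eta\beta_i-\frac{\alpha_i^2}4\Bigr).$$
In the notation of Lemma 2.5,
$$Q(u_i,p_\sigma)=-\eta F_i(q_\sigma)-\eta^2y_\sigma^2,\qquad
Q(p_\sigma,v_i)=\eta F_i(q_\sigma)-\eta^2y_\sigma^2 .$$
For sufficiently small $\eta$, these numbers are positive on edges and negative on non-edges. Lemma 2.5 now applies. ∎

**Theorem 4.2.** *Recognition is ∃ℝ-hard for every graph class that contains the thin strip graphs and is contained in the unit disk graphs. It is ∃ℝ-complete for $c$-strip graphs, for every rational $c>0$, and for thin strip graphs.*

*Proof.* Hardness follows from Lemma 4.1. The statement that an $n$-vertex graph $G$ is a $c$-strip graph is an existential formula with $2n$ quantified variables, $O(n^2)$ polynomials of degree at most two, and the free variable $c$. This gives membership in ∃ℝ for rational $c$.

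For thin strip graphs, eliminate the quantifiers of this formula. By [2, Theorem 14.16], we obtain an equivalent condition on the signs of integer polynomials in $c$, whose degrees and coefficient lengths are at most $2^{O(n)}$. Every positive root of such a polynomial exceeds $c_0=2^{-2^{Cn}}$, for a suitable absolute constant $C$. So the condition has the same truth value throughout $(0,c_0]$, and $G$ is a thin strip graph if and only if it is a $c_0$-strip graph. The number $c_0$ can be defined by $O(n)$ repeated squarings, which proves membership in ∃ℝ. ∎

## 5. Concluding remarks

We have shown that the tractability of unit interval graph recognition survives neither the addition of a second parallel line nor the thickening of the line to a strip of positive width. The first extension leads to an NP-complete problem, and the second to an ∃ℝ-complete one.

Our reduction does not settle the case of two lines at a *prescribed* distance $d$ with $1/3<d\le1$. The bound $1/3$ is used only to fit all lanes into one layer, and we have not tried to optimize it. The distance $d=\sqrt3/2$, at which the reach between the lines is exactly half the reach along a line, is of particular interest. It would also be interesting to know whether two-level graphs of bounded clique number can be recognized in polynomial time, since the layers of $G_\phi$ grow with the formula.

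## References

[1] D. Ağaoğlu Çağırıcı and O. Çağırıcı. APUD(1,1) recognition in polynomial time. arXiv:2210.04090, 2022.

[2] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2nd edition, 2006.

[3] M. de Berg, H. L. Bodlaender, and S. Kisfaludi-Bak. The homogeneous broadcast problem in narrow and wide strips. arXiv:1705.01465, 2017.

[4] H. Breu. *Algorithmic Aspects of Constrained Unit Disk Graphs*. PhD thesis, University of British Columbia, 1996. Technical Report TR-96-15.

[5] H. Breu and D. G. Kirkpatrick. Unit disk graph recognition is NP-hard. *Computational Geometry*, 9:3–24, 1998.

[6] O. Çağırıcı. On embeddability of unit disk graphs onto straight lines. In *Proc. CSR*, 2020. arXiv:1811.09881.

[7] B. N. Clark, C. J. Colbourn, and D. S. Johnson. Unit disk graphs. *Discrete Mathematics*, 86:165–177, 1990.

[8] D. G. Corneil, H. Kim, S. Natarajan, S. Olariu, and A. P. Sprague. Simple linear time recognition of unit interval graphs. *Information Processing Letters*, 55:99–104, 1995.

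[9] T. Hayashi, A. Kawamura, Y. Otachi, H. Shinohara, and K. Yamazaki. Thin strip graphs. *Discrete Applied Mathematics*, 216:203–210, 2017.

[10] P. Hliněný, F. Pokrývka, and B. Roy. FO model checking of geometric graphs. arXiv:1709.03701, 2017.

[11] R. J. Kang and T. Müller. Sphere and dot product representations of graphs. *Discrete & Computational Geometry*, 47:548–568, 2012.

[12] T.-H. Ma and J. P. Spinrad. On the 2-chain subgraph cover and related problems. *Journal of Algorithms*, 17:251–268, 1994.

[13] C. McDiarmid and T. Müller. The number of bits needed to represent a unit disk graph. In *Proc. WG*, 2010. See also: Integer realizations of disk and segment graphs, *Journal of Combinatorial Theory, Series B*, 103:114–143, 2013.

[14] G. B. Mertzios, I. Sau, and S. Zaks. The recognition of tolerance and bounded tolerance graphs. In *Proc. STACS*, pages 585–596, 2010.

[15] C. H. Papadimitriou. The serializability of concurrent database updates. *Journal of the ACM*, 26:631–653, 1979.

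[16] M. Schaefer, J. Cardinal, and T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.
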